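\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dw}{\overrightarrow{\Delta}}

\title{A short proof that computing degreewidth is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aboulker, Oijid, Petit, Rocton and Simon proved that, for every $k\ge1$, it is NP-complete to decide whether a digraph has degreewidth at most $k$, even for $1$-subdivisions of multi-digraphs. We give a short, self-contained proof from \textsc{3-Sat}. It uses one star-shaped gadget and its reverse, and needs no analysis of directed cycles. The same argument shows that it is NP-hard to distinguish degreewidth at most $k$ from degreewidth at least $2k$.
\end{abstract}

\section{Introduction}

Let $\prec$ be a total ordering of the vertices of a digraph $D$. An arc $(u,v)$ is \emph{backward} if $v\prec u$. The \emph{back-degree} of a vertex is the number of backward arcs incident with it. The \emph{degreewidth} $\dw(D)$ is the minimum, over all orderings, of the largest back-degree. The problem $k$-\textsc{Degreewidth} asks whether $\dw(D)\le k$.

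The \emph{$1$-subdivision} of a multi-digraph replaces each arc $(u,v)$ by a path $u\to w\to v$ with its own new \emph{middle vertex} $w$. If the multi-digraph has no loops, the result is an oriented graph.

\paragraph{Previous results.}
Davot, Isenmann, Roy and Thiebaut~\cite{DIRT} introduced degreewidth and proved that computing it is NP-hard on tournaments. Keeney and Lokshtanov~\cite{KL} proved that $2$-\textsc{Degreewidth} is NP-complete and asked about $k=1$. Aboulker, Oijid, Petit, Rocton and Simon answered with the following theorem.

\begin{theorem}[\cite{AOPRS}]\label{thm:main}
For every integer $k\ge1$, $k$-\textsc{Degreewidth} is NP-complete, even when restricted to $1$-subdivisions of loopless multi-digraphs.
\end{theorem}

Borsik and Madarasi~\cite[Theorem~3.7]{BM} showed, by a reduction from \textsc{Nae-3-Sat}, that it is NP-complete to decide whether a digraph can be partitioned into a matching and an acyclic subgraph. This is the case $k=1$, without the restriction to subdivisions.

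\paragraph{What is new.}
We give a simpler proof of Theorem~\ref{thm:main} in full. The reduction in~\cite{AOPRS} builds each clause gadget from a $6$-cycle and nine bundles of parallel paths, and adds further bundles between all complementary occurrences of literals. Its proof passes from orderings to feedback arc sets, and then needs a case analysis of the directed cycles within and across clause gadgets.

Our gadget is a star with three leaves, whose arcs are multiplied and subdivided. It enforces one condition on the order of its leaves, and it can be ordered so that no backward arc touches a leaf. Gadgets can therefore be checked one at a time, directly from the definition of degreewidth. Neither feedback arc sets nor directed cycles appear in the proof. At no extra cost we obtain a gap, $k$ versus $2k$, on digraphs that become acyclic when one vertex is deleted.

\paragraph{Credit for ingredients.}
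Bundles of paths of length two are also used in~\cite{AOPRS}. Reading truth values from positions relative to a pivot follows Opatrny's proof that \textsc{Betweenness} is NP-complete~\cite{Op}. The hardness of the ordering problem in Step~1 below is known (see~\cite{Op,GM}); we prove it so that nothing beyond the NP-hardness of \textsc{3-Sat} is assumed. Repeating a gadget until one copy must be undisturbed is a standard device.

\section{The proof}

Fix $k\ge1$, and let $\varphi$ be a \textsc{3-Sat} formula with $n$ variables and $m$ clauses.

\subsection*{Step 1: write the formula as conditions on an ordering}

Let $V$ consist of the $2n$ literals, an element $y_C$ for each clause $C$, and a pivot $z$. Call an ordering of $V$ \emph{good} if it meets the following \emph{conditions}.
\begin{itemize}
\item For each variable $x$: \ $x$ or $\bar x$ comes after $z$.
\item For each clause $C=p\vee q\vee r$: \ $p$ or $q$ comes before $y_C$; \ and $y_C$ or $r$ comes before $z$.
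\end{itemize}

\begin{lemma}\label{lem:sat}
The formula $\varphi$ is satisfiable if and only if $V$ has a good ordering.
\end{lemma}

\begin{proof}
In a good ordering, no two complementary literals both precede $z$, and every clause has a literal that precedes $z$. Making all literals before $z$ true therefore satisfies $\varphi$.

Conversely, given a satisfying assignment, list the true literals, then $z$, then the false literals. For each clause $C=p\vee q\vee r$, insert $y_C$ immediately after the earlier of $p$ and $q$. If $p$ or $q$ is true, then $y_C\prec z$; otherwise $r$ is true and $r\prec z$. So the ordering is good.
\end{proof}

\subsection*{Step 2: enforce each condition by a star}

The \emph{gadget} for a condition ``$a$ or $b$ comes before $c$'' is the $1$-subdivision of the following multi-digraph. The \emph{centre} $t$ is a new vertex, and the labels give the numbers of parallel arcs.
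\begin{center}
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[v] (a) at (0,0.65) {$a$};
\node[v] (b) at (0,-0.65) {$b$};
\node[v] (t) at (2.2,0) {$t$};
\node[v] (c) at (4.4,0) {$c$};
\draw[->,thick] (a) -- node[above] {$k$} (t);
\draw[->,thick] (b) -- node[below] {$k$} (t);
\draw[->,thick] (t) -- node[above] {$2k$} (c);
\end{tikzpicture}
\end{center}
Thus the gadget consists of $k$ paths from $a$ to $t$, $k$ paths from $b$ to $t$, and $2k$ paths from $t$ to $c$, all of length two. The gadget for ``$a$ or $b$ comes after $c$'' is the same with all arcs reversed.

Let $D$ consist of the vertices $V$ and $6k$ copies of the gadget for each condition. Different copies share only vertices of $V$.

\begin{lemma}\label{lem:gadget}
\leavevmode
\begin{enumerate}
\item[(i)] Every good ordering of $V$ extends to an ordering of $D$ with all back-degrees at most $k$.
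\item[(ii)] Every ordering of $D$ with all back-degrees less than $2k$ restricts to a good ordering of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat a condition ``$a$ or $b$ comes before $c$''. The argument for an ``after'' condition is its mirror image.

(i) Insert the gadgets one at a time. As $a$ and $b$ play the same role, assume $a\prec c$. Between $a$ and $c$ insert, in this order, the middle vertices of the $a$--$t$ paths, the centre $t$, and the middle vertices of the $t$--$c$ paths. Put the $k$ middle vertices of the $b$--$t$ paths at the end of the ordering. The only backward arcs of the gadget are the $k$ arcs from these last vertices to $t$. They avoid $V$, so backward arcs of different gadgets share no vertex. Hence all back-degrees are at most $k$.

(ii) Suppose that the condition fails, so $c\prec a$ and $c\prec b$. Together, $a,b,c$ are incident with fewer than $6k$ backward arcs. Hence in one of the $6k$ copies of the gadget, every backward arc avoids $a,b,c$, and so is incident with the centre $t$. Consider this copy. If $t\prec c$, then $t$ precedes $a$ and $b$, so each of the $2k$ paths into $t$ contains a backward arc. If $c\prec t$, then each of the $2k$ paths out of $t$ contains a backward arc. Either way $t$ has back-degree at least $2k$, a contradiction.
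\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in NP, since an ordering is a certificate. The digraph $D$ is the $1$-subdivision of a loopless multi-digraph. It has $O(k^2(n+m))$ vertices and arcs, and is built in polynomial time. By Lemmas~\ref{lem:sat} and~\ref{lem:gadget},
\begin{equation}\label{eq:gap}
\dw(D)\le k\ \text{ if $\varphi$ is satisfiable,}\qquad
\dw(D)\ge 2k\ \text{ otherwise.}
\end{equation}
Since $2k>k$, this reduces \textsc{3-Sat} to $k$-\textsc{Degreewidth}.
\end{proof}

\section{Further consequences}

The proof of Theorem~\ref{thm:main} is complete. We record three strengthenings that the construction also gives.

\paragraph{Approximation.}
Let $\rho<2$ and $\beta$ be constants. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds an ordering with largest back-degree at most $\rho\,\dw(D)+\beta$. Indeed, choose $k$ with $\rho k+\beta<2k$ and apply~\eqref{eq:gap}.

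\paragraph{One vertex meets every cycle.}
The digraph $D-z$ is acyclic. To see this, list the centres of the variable gadgets, then the literals, then the centres for the conditions ``$p$ or $q$ comes before $y_C$'', then the elements $y_C$, and then the remaining centres. Before subdivision, every arc not incident with $z$ goes forward in this list. So Theorem~\ref{thm:main} and the gap~\eqref{eq:gap} hold for digraphs with a directed feedback vertex set of size one. This is best possible, as acyclic digraphs have degreewidth $0$.

\paragraph{Parallel arcs can be avoided.}
Theorem~\ref{thm:main} and the gap~\eqref{eq:gap} also hold for $1$-subdivisions of oriented graphs. We may assume that each clause has three distinct literals. Replace each element of $V$ by $4k-1$ clones. For each condition on $a,b,c$, and each choice of $k$ clones of $a$, $k$ clones of $b$ and $2k$ clones of $c$, take $8k^2$ copies of the gadget, with one path attached to each chosen clone. The result is the $1$-subdivision of an oriented graph, and has size $O(n+m)$ for fixed $k$.

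Part (i) of Lemma~\ref{lem:gadget} is proved as before, starting with the clones of each element placed consecutively. For part (ii), represent each $v\in V$ by its median clone $v^*$ in the given ordering. Suppose that ``$a$ or $b$ comes before $c$'' fails for the representatives. Choose the first $2k$ clones of $c$, none of which follows $c^*$, and the last $k$ clones of each of $a$ and $b$, all of which follow $c^*$. These $4k$ vertices are incident with fewer than $8k^2$ backward arcs, so in one copy attached to them every backward arc is incident with $t$. Comparing $t$ with $c^*$ gives $2k$ backward arcs at $t$, as before. ``After'' conditions are symmetric.

\begin{thebibliography}{9}

\bibitem{AOPRS}
P.~Aboulker, N.~Oijid, R.~Petit, M.~Rocton and C.-L.~Simon.
Computing the degreewidth of a digraph is hard.
\emph{Discrete Mathematics and Theoretical Computer Science} 28:2, \#17, 2026. arXiv:2407.19270.

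\bibitem{BM}
N.~A.~Borsik and P.~Madarasi.
Vertex-ordering and arc-partitioning problems.
arXiv:2509.05245, 2025.

\bibitem{DIRT}
T.~Davot, L.~Isenmann, S.~Roy and J.~Thiebaut.
Degreewidth: a new parameter for solving problems on tournaments.
In \emph{Graph-Theoretic Concepts in Computer Science (WG 2023)}, pages 246--260. Springer.

\bibitem{GM}
W.~Guttmann and M.~Maucher.
Variations on an ordering theme with constraints.
In \emph{Fourth IFIP International Conference on Theoretical Computer Science (TCS 2006)}. Springer.

\bibitem{KL}
R.~Keeney and D.~Lokshtanov.
Degreewidth on semi-complete digraphs.
In \emph{Graph-Theoretic Concepts in Computer Science (WG 2024)}, pages 312--326. Springer.

\bibitem{Op}
J.~Opatrny.
Total ordering problem.
\emph{SIAM Journal on Computing} 8(1):111--114, 1979.

\end{thebibliography}

\end{document}
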